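\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath,slashed}
\begin{document}

\title{Bottom-Quark Contribution to the Differential Cross Section for Higgs Boson Production Including All-Orders Resummation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interference of the top-quark and bottom-quark amplitudes for inclusive Higgs boson production is resummed in impact-parameter space, for transverse momenta $Q_T$ both below and above the bottom-quark mass $m$. At every order in $\alpha_s$ we determine the two highest powers of the logarithms of $m_h/m$ and $m_h/Q_T$. The calculation covers the gluon-gluon and quark-gluon channels, any number of real emissions, and final states that contain bottom quarks. The result is a two-dimensional integral that multiplies the usual heavy-top resummed function. An operator identity reduces the soft radiation that does not affect $Q_T$ to that of the $h\to\gamma\gamma$ amplitude, and collinear radiation is governed by a splitting function for the interference of a quark with a gluon. We check the result against the complete order $\alpha_s^3$ spectrum and the known resummed form factor, and we give explicit predictions at order $\alpha_s^4$. In the integrated cross section the leading mass logarithms proportional to $C_A$ cancel to all orders, and the first double-logarithmic correction has the opposite sign to that of the form factor.
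\end{abstract}

\maketitle

\section{INTRODUCTION}

The Higgs boson is produced at the CERN Large Hadron Collider mainly by gluon fusion through a loop of top quarks. The bottom-quark amplitude is smaller by a factor $m^2/m_h^2$, where $m$ is the bottom mass, but it is enhanced by $\ln^2(m_h^2/m^2)$. Its interference with the top-quark amplitude changes the cross section by several percent. It also changes the shape of the transverse momentum distribution, which therefore probes the Yukawa couplings of the lighter quarks~\cite{Bishara}.

Most Higgs bosons have $Q_T\ll m_h$, and in this region the logarithms of $m_h/Q_T$ must be summed to all orders. Berger and Qiu~\cite{BQ} carried out this summation at next-to-leading-logarithm (NLL) accuracy in the impact-parameter ($b$) formalism of Collins, Soper, and Sterman~\cite{CSS}. The top-quark term has since been brought to N$^3$LL$'$ accuracy~\cite{Billis,Re}. These calculations use a point-like coupling of the Higgs boson to gluons. In Ref.~\cite{BQ} it is suggested that a bottom loop can be included by a change of normalization. This is correct for $Q_T\ll m$. The peak of the distribution, however, lies above $m$, where the radiation resolves the loop.

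At fixed order, the interference is known at next-to-leading order for the spectrum~\cite{Lindert} and at next-to-next-to-leading order for the total rate~\cite{Czakon}. In resummed predictions it is treated by prescription, usually through the choice of a separate resummation scale, and the ambiguity is counted as an uncertainty~\cite{GS,BMZ,Caola}.

The mass logarithms are well understood in the absence of real radiation. They arise from the exchange of a soft quark, which changes the color charge of the energetic lines~\cite{LP}. For the $gg\to h$ form factor they are resummed beyond the leading logarithms~\cite{AP,LNSW}, and the same is true of $h\to\gamma\gamma$~\cite{LMNW}. For one real soft gluon, the leading logarithms are resummed in Refs.~\cite{MP,LPR}, where additional emissions are approximated by those of the point-like theory. The work closest to ours is that of von Kuk, Michel, Stewart, Sun, and Tackmann~\cite{vK}. They derive bare factorization formulas for the spectrum, compute the one-emission amplitudes, and show that the endpoint divergences cancel in the sum. We know of no published joint resummation of the logarithms of $m$ and $Q_T$ with unrestricted real radiation.

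In this paper we obtain that resummation for the two highest towers of logarithms, which is the meaning of NLL accuracy in Ref.~\cite{AP} and below. We treat the inclusive reaction. The interference terms in $h b\bar b$ final states, which are often listed as a separate process~\cite{DMWZ}, are thus included. They are of the same order as the other real corrections and are needed for the cancellations we use.

In Sec.~II, we define the resummed function, state the factorization properties we assume, and give the evolution at scales above $1/b$. Radiation at lower scales is the subject of Sec.~III. For the top-quark term its effects cancel, apart from the evolution of the parton densities. For the interference they do not, because a line may be a quark in one amplitude and a gluon in the other. We derive the evolution of such a line and arrive at our main result, Eqs.~(\ref{main})--(\ref{Delta}).

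In Sec.~IV, we compare this result with full QCD at order $\alpha_s^3$. Neither the $hg$ nor the $hb\bar b$ final state agrees with it separately, but their sum does, for every value of the momentum fraction of the emitted parton. Analytic predictions for the spectrum and the integrated rate are presented in Sec.~V, and our conclusions in Sec.~VI.

\section{All-orders Resummed $Q_T$ Distribution}

We consider $p+p\to h+X$ with no restriction on $X$. We write $Q=m_h$, and $x_{1,2}=Qe^{\pm y}/\sqrt S$. Through first order in the bottom Yukawa coupling $y_b$,
\begin{equation}
\frac{d\sigma}{dQ^2\,dy\,dQ_T^2}=\int\frac{db}{2\pi}\,J_0(Q_Tb)\,b\,\left[W_{tt}+W_{tb}\right]+Y ,
\end{equation}
where $Y$ is the fixed-order remainder, suppressed by $Q_T^2/Q^2$. With $\mu_b=2e^{-\gamma_E}/b$, the logarithms of the problem are
\begin{equation}
L=\ln\frac{Q^2}{m^2},\qquad B=\ln\frac{Q^2}{\mu_b^2},\qquad D=L-B .
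\end{equation}
We set $B=0$ if $\mu_b>Q$. A scale $\mu$ is labeled by $t=\ln(Q^2/\mu^2)$, and we use
\begin{equation}
a_s(t)=\frac{\alpha_s(\mu)}{2\pi},\qquad \frac{da_s}{dt}=\frac{\beta_0}{2}\,a_s^2,\qquad \beta_0=\frac{11C_A-2n_F}{3}.
\end{equation}
Without an argument, $a_s$ means $a_s(0)$. We also write $\bar z=1-z$ and $(x)_+=x\,\theta(x)$.

To the accuracy needed, the top-quark term is~\cite{BQ}
\begin{equation}
W_{tt}=\sigma^{(0)}e^{-S_g}\,\phi_g(x_1,\mu_b)\,\phi_g(x_2,\mu_b),\qquad
S_g=\int_0^B dt\;a_s(t)\,(2C_At-\beta_0),
\label{Wtt}
\end{equation}
with $\sigma^{(0)}\propto\alpha_s^2(Q)$. For the standard Yukawa coupling we define $F$ by
\begin{equation}
W_{tb}=-3\,\frac{m^2(Q)}{Q^2}\,F\;W_{tt},\qquad F=\sum_{n\ge0}a_s^n\,F^{(n)} .
\label{Fdef}
\end{equation}
The coefficient $F^{(n)}$ has degree $2n+2$ in $L$ and $B$, and $F^{(0)}=L^2$ up to a constant. Our aim is to find all terms of degree $2n+2$ and $2n+1$. The bottom-quark density is generated perturbatively and counts as order $a_sL$.

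The derivation rests on two standard assumptions. The first is that hard, collinear, and soft modes factorize as described in Refs.~\cite{LNSW,vK}. The second is that exchanges with spectator partons cancel in the sum over final states, as in other color-singlet processes at leading and first nonleading power~\cite{QS}. We do not give an independent all-orders proof of these statements. The part of the second one that involves soft quarks is tested in Secs.~III.B and IV.

\subsection{Higgs boson production through a bottom-quark loop}

The bottom-quark amplitude is the sum of a hard, a collinear, and a soft-quark term~\cite{LNSW}. In the last of these, the incoming gluons $p_1$ and $p_2$ exchange a soft quark of momentum $\ell$. They become an energetic quark and antiquark, which annihilate at the Yukawa vertex. The scales involved are
\begin{equation}
\mu_i^2=2p_i\cdot\ell=Q^2e^{-u_i},\qquad \mu_s^2=\frac{\mu_1^2\mu_2^2}{Q^2}=Q^2e^{-u_1-u_2}.
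\end{equation}
Here $\mu_i$ is the virtuality of the energetic quark on line $i$, and $\mu_s$ is the transverse mass of the soft quark. Up to convolutions discussed below, this term is
\begin{equation}
{\cal M}_b\propto H_3\int_0^\infty du_1\,du_2\;\left[g_sJ(\mu_1)\right]\left[g_sJ(\mu_2)\right]S_3(\mu_s).
\label{T3}
\end{equation}
At lowest order $H_3=y_b$, $J=1$, and $S_3=m\,\theta(\mu_s^2-m^2)$, so the integral is $L^2/2$.

In the same units, the hard term and the endpoint-subtracted collinear term are $-2$ and $0$ at lowest order~\cite{LNSW}. Each further loop supplies at most two logarithms, one from transverse momentum and one from rapidity. The hard term therefore begins in the third tower. The collinear term has a convergent integral over momentum fraction, so it could reach the second tower only if every further loop gave two logarithms. A loop with a soft gluon sees the total color of the collinear pair and multiplies the vanishing lowest-order result. A loop with a new soft quark is excluded in Sec.~III.B. Operators with more than two soft-quark fields are power suppressed.

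The pole parts of the eikonal denominators, including those described by Glauber quarks in Ref.~\cite{vK}, replace a logarithm by $i\pi$. One such factor drops out when the complex conjugate is added, and two belong to the third tower. We may therefore work with Eq.~(\ref{T3}), treat all logarithms as real, and hold $u_1$ and $u_2$ fixed while we evolve in $\mu$.

At a scale $\mu>\mu_i$, line $i$ is a quark in the Yukawa amplitude and a gluon in the conjugate top-quark amplitude. We call it {\em mixed}. At $\mu=\mu_i$ it is matched onto a soft-quark field times the same parton in both amplitudes, and at lower scales we call it {\em diagonal}.

\subsection{Evolution equation above the scale $1/b$}

For $t<B$, real emission is suppressed by the oscillation of $e^{i\vec k_T\cdot\vec b}$, and each amplitude evolves by itself. Denote the hard coefficient of the top-quark amplitude by $C_t\propto\alpha_s$. The one-loop results of Ref.~\cite{LNSW}, together with the gluon form factor, give
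\begin{align}
\frac{d\ln H_3}{dt}&=a_s(t)\left[-C_F\,t+\tfrac32C_F\right],\nonumber\\
\frac{d\ln [g_sJ(\mu_i)]}{dt}&=a_s(t)\left[(C_F-C_A)(t-u_i)+\tfrac14\beta_0\right],\label{RG}\\
\frac{d\ln C_t}{dt}&=a_s(t)\left[-C_A\,t+\tfrac12\beta_0\right].\nonumber
\end{align}
The second equation applies for $t>u_i$. The term $\frac32C_F$ is the running of $y_b$.

The full equation for $J$ also contains a plus distribution in the soft-quark momentum. It annihilates constants, so on a function of $u_i$ it begins with a derivative. It thus removes a logarithm from a term that is already single-logarithmic, and it affects only the third tower. The same holds for the two-loop cusp anomalous dimension and for one-loop matching constants.

It is useful to define
\begin{equation}
\rho(t)=t-(t-u_1)_+-(t-u_2)_+\qquad(0<t<u_1+u_2),
\label{rho}
\end{equation}
and $\rho=0$ for larger $t$. This is the rapidity interval in which a gluon with $k_T=\mu$ has $2p_i\cdot k>\mu_i^2$ for both $i$, and so is emitted by the quark lines. Its integral over $t$ is $u_1u_2$. The sum of Eqs.~(\ref{RG}) is the logarithmic rate of change of the interference term,
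\begin{equation}
\Gamma_>(t)=a_s(t)\left[-2C_A\,t+(C_A-C_F)\rho+\tfrac32C_F+\tfrac14\beta_0(2+n_d)\right],
\label{Gabove}
\end{equation}
where $n_d$ is the number of diagonal lines. If $\mu_s>\mu_b$, the soft quark is integrated out at $\mu_s$, and the evolution from there to $\mu_b$ is that of Eq.~(\ref{Wtt}).

\section{Role of the region of small transverse momentum}

For $t>B$, the separation $b$ between the two amplitudes is not resolved, and real and virtual corrections must be combined. There are three cases, with two, zero, or one diagonal line. We calculate each separately.

\subsection{Reduction of the soft operator}

Suppose both lines are diagonal. The collinear fields then form ordinary parton densities. Let $Y_i(s)$ be the fundamental Wilson line along $n_i\propto p_i$ from $-\infty$ to $sn_i$, and let $U=Y_2^\dagger(0)Y_1(0)$. For incoming colors $a$ and $c$, the soft operators of the two amplitudes are~\cite{LNSW,BJW}
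\begin{align}
O_t^{ac}&=2\,{\rm Tr}\left[T^cUT^aU^\dagger\right],\nonumber\\
O_b^{ac}&=\bar q(s_2n_2)\,Y_2(s_2)\,T^c\,U\,T^a\,\frac{\slashed n_2\slashed n_1}{4}\,Y_1^\dagger(s_1)\,q(s_1n_1),
\end{align}
with $s_i\le0$.

After the sum over final states, the two operators stand in a single vacuum matrix element, at the same transverse position. All fields lie on two past-directed light rays from the origin. Points on different rays are spacelike separated, and on a single ray the Wilson lines can be gauged away. Time ordering is therefore immaterial. Completeness of the generators gives $\sum_cO_t^{ac}T^c=UT^aU^\dagger$, and hence $\sum_{a,c}O_t^{ac}\,T^cUT^a=C_FU$. It follows that
\begin{equation}
\sum_{a,c}O_t^{ac}\,O_b^{ac}=C_F\,\bar q(s_2n_2)\,Y_2(s_2)Y_2^\dagger(0)\,\frac{\slashed n_2\slashed n_1}{4}\,Y_1(0)Y_1^\dagger(s_1)\,q(s_1n_1).
\label{identity}
\end{equation}

The right side is $C_F$ times the soft operator of the $h\to\gamma\gamma$ amplitude~\cite{LMNW,BJW}. The semi-infinite adjoint lines have disappeared. Since Eq.~(\ref{identity}) is an operator relation, it includes any number of real soft gluons and soft $b\bar b$ pairs. The same color contraction occurs if one of the quark fields comes from the conjugate amplitude.

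The coefficient of this operator must evolve as it does in the photon case, that is, by the first two of Eqs.~(\ref{RG}) with $C_A$ and $\beta_0$ omitted:
\begin{equation}
\Gamma_<(t)=a_s(t)\left[-C_F\,\rho+\tfrac32C_F\right].
\label{Gdiag}
\end{equation}

\subsection{Evolution of a mixed line}

We first find the density with which a mixed line starts at $\mu_i$. Let $A$ and $\chi$ annihilate an energetic gluon and quark of the same momentum, and let $\psi$ be the soft-quark field. With color and spin labels suppressed, their interaction is $H_I=\chi^\dagger\psi A+{\rm h.c.}$, with a coupling proportional to $g_s/\sqrt x$. Since $\psi$ anticommutes with $\chi$,
\begin{equation}
[A^\dagger\chi,H_I]=(A^\dagger A+\chi^\dagger\chi)\,\psi,\qquad
[A^\dagger A+\chi^\dagger\chi,H_I]=0 .
\label{comm}
\end{equation}
The first relation says that the mixed density is fed by the sum of the gluon and quark occupation numbers, as is familiar in the kinetic theory of hot QCD~\cite{BI}. A gluon has $2(N_c^2-1)$ states and a quark $2N_c$. With the factor $1/\sqrt x$ removed, the initial density is therefore
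\begin{equation}
\Lambda(x,\mu_i)=\phi_g(x,\mu_i)+2C_F\,\phi_b(x,\mu_i).
\label{init}
\end{equation}
In the second term an incoming bottom quark turns into a gluon in the top-quark amplitude, and the soft quark is real.

Next let the mixed line emit a real gluon and retain a fraction $z$ of its momentum. For positive incoming helicity, the splitting amplitudes are
\begin{equation}
\begin{array}{c|cc}
\mbox{emitted helicity}&q\to q&g\to g\\ \hline
+&1/\sqrt{\bar z}&1/\sqrt{z\bar z}\\
-&z/\sqrt{\bar z}&z^2/\sqrt{z\bar z}
\end{array}
\end{equation}
The sum of the products is $(1+z^3)/(\sqrt z\,\bar z)$. The pair carries the color matrix $T^a$, on which the exchange has eigenvalue $C_A/2$. Removal of $1/\sqrt x$ from the density multiplies the kernel by $\sqrt z$. At $z\to1$ the gluon is emitted at half the usual rate, which is the effect of the soft dipole term of Ref.~\cite{LPR}.

The line can also emit a real quark, through $q\to gq$ in one amplitude and $g\to\bar qq$ in the other. The quark and gluon then exchange roles. The amplitudes with matching helicities and azimuthal phases are $\bar z/\sqrt z$ and $\bar z$, and the color factor is $T^cT^aT^c=(C_F-C_A/2)T^a$. The sign relative to Eq.~(\ref{init}) is positive, as the first two rows of Table~\ref{tab} show. The real kernel is
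\begin{equation}
P_\Lambda(z)=\frac{C_A}{2}\,\frac{1+z^3}{(1-z)_+}+\left(C_F-\frac{C_A}{2}\right)(1-z)^2 .
\label{PL}
\end{equation}
It has the form of the forward limit of the quark-gluon kernel for quasipartonic operators~\cite{BFLK,BMR}. Here the subscript $+$ denotes the usual plus distribution.

If both lines are mixed, the soft pole removed by the plus prescription contributes $C_A$ times the full rapidity range $t$. The virtual corrections are given by the first and third of Eqs.~(\ref{RG}). Their cusp terms leave $C_At-(C_F+C_A)t=-C_Ft$, and $\rho=t$ in this case. We obtain
\begin{equation}
\Gamma_<(t)=a_s(t)\Big[-C_F\,\rho+\tfrac32C_F+\sum_{{\rm mixed}\ i}\big(P_\Lambda\otimes{}+\tfrac14\beta_0\big)\Big].
\label{Gbelow}
\end{equation}
This form includes Eq.~(\ref{Gdiag}).

It remains to treat one mixed line, say line 1, and one diagonal line. The soft quark is then a third parton of the first proton, with momentum fraction $e^{-u_2}$ relative to $p_1$. The three fields form a twist-three light-ray operator in which the soft quark lies at a distance $s\sim e^{u_2}/Q$ from the other two. The soft-quark logarithm comes from the $1/s$ tail of its matrix element $\varphi$.

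The evolution of such an operator is a sum over pairs of fields~\cite{BFLK,BMR}. Each pair contributes $-a_sw\widehat{\cal H}$, where $w=-{\bf T}_1\cdot{\bf T}_2$ and
\begin{equation}
\widehat{\cal H}\varphi=\int_0^1\frac{d\xi}{\xi}\left[2\varphi(z_1,z_2)-\bar\xi^{\,2j_1-1}\varphi(\bar\xi z_1+\xi z_2,z_2)-\bar\xi^{\,2j_2-1}\varphi(z_1,\bar\xi z_2+\xi z_1)\right].
\end{equation}
Here $j=1$ for a quark and $j=3/2$ for a gluon. The quark-gluon pairs also contribute double integrals, with bounded weights, in which both fields are displaced.

Consider a pair that contains the soft quark. Displacing that quark gives zero on the tail, since $\bar\xi\,(\bar\xi s)^{-1}=s^{-1}$. Displacing its energetic partner gives $\int d\xi\,(1-e^{i\xi Qs})/\xi\simeq\ln(Qse^{\gamma_E})$, which is $u_2$ in momentum space. In the double integrals the oscillation of the energetic field costs a power of $1/(Qs)$. The two pairs have $w=C_A/2$ and $w=C_F-C_A/2$, so together they give $-C_Fu_2$. The energetic pair gives $P_\Lambda$, and the self-energies give $\frac32C_F+\frac14\beta_0$. Since $\rho=u_2$ here, we recover Eq.~(\ref{Gbelow}).

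These kernels also show that evolution does not create a new soft quark from three energetic partons. To do so, it would have to generate a $1/s$ tail from a configuration of size $1/Q$. In $\widehat{\cal H}$ this requires $\bar\xi\sim1/(Qs)$, where the weight vanishes at least linearly. In the double integrals it restricts both variables to ranges of order $1/(Qs)$. Either contribution falls as $1/s^2$ and yields no rapidity logarithm. This settles the case left open in Sec.~II.A.

\subsection{Matching at the scale $1/b$}

The evolutions $\Gamma_>$ and $\Gamma_<$ are joined by integrating out partons with $k_T\sim1/b$. At one loop, this step could give a large logarithm only through the rapidity of such a parton.

Away from the ends of the interval $\rho$, the emission is eikonal and independent of rapidity. The virtual integral is scaleless. The real one is a color factor times
\begin{equation}
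\mu^{2\epsilon}\int\frac{d^{2-2\epsilon}k_T}{\pi k_T^2}\,e^{i\vec k_T\cdot\vec b}\;\longrightarrow\;-\frac1\epsilon-\ln\frac{\mu^2}{\mu_b^2}
\end{equation}
per unit rapidity, in the $\overline{\rm MS}$ scheme. It vanishes after subtraction at $\mu=\mu_b$.

An emitted parton can also absorb or emit the soft quark. The Fourier weight depends on the momentum of that parton and not on whether it is a quark or a gluon. By the second of Eqs.~(\ref{comm}), the weight commutes with the interaction. Virtual exchange with an outgoing gluon thus cancels against real emission accompanied by an outgoing bottom quark. A related cancellation of mass logarithms is known in the hadronic width of the Higgs boson~\cite{LRV}.

The strips in which $\mu_s$ or $\mu_i$ is comparable to $\mu_b$ have area of order $L$. A correction there of order $a_s$, even with a rapidity logarithm, belongs to the third tower. Tree-level matching at $\mu_b$ is therefore sufficient.

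\subsection{Solution of the evolution equations}

We now integrate Eq.~(\ref{Gabove}) for $t<B$ and Eq.~(\ref{Gbelow}) for $t>B$. The term $\frac32C_F$ acts until the soft quark is integrated out, and it turns $y_b(Q)$ into $y_b(\mu_s)$. The soft function supplies $m(\mu_s)$. The terms in $\beta_0$, together with the explicit couplings, give a factor $\alpha_s(\min(\mu_i,\mu_b))$ for each line. The term $-2C_At$ and the factor $\alpha_s^2(\mu_b)$ make up $\sigma^{(0)}e^{-S_g}$.

A gluon line with $u_i<B$ contributes $\alpha_s(\mu_b)\phi_g(x_i,\mu_b)$, as in $W_{tt}$. A line with $u_i>B$ is mixed between $\mu_i$ and $\mu_b$, and it contributes
\begin{equation}
\alpha_s(\mu_i)\left[1+a_s(u_i-B)P_\Lambda\otimes\right]\phi_g(x_i,\mu_i)
=\alpha_s(\mu_b)\,\phi_g(x_i,\mu_b)\left[1+a_s\kappa_i(u_i-B)\right].
\end{equation}
On the right we have used the evolution of $\alpha_s\phi_g$, in which the $\beta_0$ terms cancel. We define
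\begin{equation}
\kappa_i=\frac{(P_\Lambda-\hat P_{gg})\otimes\phi_g-P_{gq}\otimes\sum_{q,\bar q}\phi_q}{\phi_g}\bigg|_{x_i},\qquad
\lambda_i=\frac{C_F(z^2+\bar z^2)\otimes\phi_g}{\phi_g}\bigg|_{x_i},
\end{equation}
where $\hat P_{gg}=2C_A[z/(1-z)_++\bar z/z+z\bar z]$ and $P_{gq}=C_F(1+\bar z^2)/z$.

The bottom-quark term in Eq.~(\ref{init}) is $2C_F\phi_b=a_s\lambda_i\,\phi_g\ln(\mu^2/m^2)$, evaluated at $\mu=\min(\mu_i,\mu_b)$. It is already in the second tower, so only its double logarithms are needed. Its soft quark is real and contributes only if $\mu_s<\mu_b$.

If $\mu_i>\mu_b$, this line changes from a quark to a gluon above $\mu_b$. The cusp coefficient in the second of Eqs.~(\ref{RG}) is the Casimir of the off-shell parton minus that of the incoming one~\cite{LP}. It is reversed in sign here, which adds $2a_s(C_A-C_F)(t-u_i)$ to $\Gamma_>$.

Collecting all factors, we find
\begin{equation}
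F=2\int_{\substack{u_1,u_2>0\\u_1+u_2<L}}du_1\,du_2\;\frac{m^2(\mu_s)}{m^2(Q)}\;e^{-E}\,\left(1+\Delta_1+\Delta_2\right),
\label{main}
\end{equation}
with
\begin{align}
E&=\int_0^{u_1+u_2}dt\;a_s(t)\,\rho(t)\left[C_F-C_A\,\theta(B-t)\right],\label{E}\\
\Delta_i&=a_s\kappa_i\,(u_i-B)_+\nonumber\\
&\quad+a_s\lambda_i\,\theta(u_1+u_2-B)\left[L-\max(u_i,B)\right]e^{\,a_s(C_A-C_F)(B-u_i)_+^2}.\label{Delta}
\end{align}
Equations~(\ref{Fdef}) and (\ref{main})--(\ref{Delta}) contain the two highest towers of $W_{tb}$ at all orders, for every $B\ge0$. Higher-order terms may be retained in $W_{tt}$ without affecting this statement. For $B\ge L$ the function $F$ does not depend on $b$, and the bottom loop reduces to the change of normalization anticipated in Ref.~\cite{BQ}.

\section{Comparison with the fixed-order contributions in perturbative QCD}

The cross section integrated up to $Q_T$ is $(Q_T/\pi)\int db\,J_1(Q_Tb)\,W$. The integrals $\int_0^\infty dx\,J_1(x)\ln^n(xe^{\gamma_E}/2)$ equal $1$, $0$, $0$ for $n=0,1,2$. Order by order in the two highest towers, therefore,
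\begin{equation}
\frac{d\sigma_{tb}}{dQ^2\,dy\,d\ln Q_T^2}=-\frac1\pi\,\frac{\partial W_{tb}}{\partial B}\bigg|_{\mu_b=Q_T}.
\label{spec}
\end{equation}
In this section $B=\ln(Q^2/Q_T^2)$ and $D=\ln(Q_T^2/m^2)>0$.

We expand Eq.~(\ref{main}) to first order, with the result given in Eq.~(\ref{F1}) below, and use units in which the Born term is $L^2$. The coefficient of $a_s$ in the spectrum consists of a soft term and, for each beam, two collinear kernels:
\begin{align}
R_{\rm soft}&=2C_A\,B\left(L^2-\tfrac12D^2\right),\label{Rs}\\
R_q(z)&=P_{gq}\,(L^2-D^2),\label{Rq}\\
R_g(z)&=\hat P_{gg}\,(L^2-D^2)+P_\Lambda D^2+4C_F(z^2+\bar z^2)\,BD .\label{Rg}
\end{align}
We now derive these expressions from the QCD amplitudes. In the collinear limit, $Q^2=z\hat s$, $\hat u=-\bar z\hat s$, and $\hat t=-k_T^2/\bar z$.

\medskip\noindent{\em Quark-gluon, $qg\to hq$.} The double-logarithmic part of the one-loop amplitude~\cite{EHSV} is proportional to $W_2(Q^2)-W_2(\hat t)$, where $W_2(v)\simeq\ln^2(|v|/m^2)$. This gives Eq.~(\ref{Rq}).

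\medskip\noindent{\em Gluon-gluon, $gg\to hg$.} The helicity amplitudes of Ref.~\cite{EHSV} are $A_2(s,t,u)=b_2(s,t,u)+b_2(s,u,t)$, its permutations, and $A_4$, the cyclic sum of $b_4$. The terms with two logarithms at order $m^2$ are
\begin{align}
b_4&=-\frac{m^2}{4Q^2}\left[W_2(t)-W_2(Q^2)+W_3(s,t,u)\right],\\
b_2&=\frac{m^2}{Q^4}\Big\{-\frac s4\Big[\tfrac12W_2(s)+\tfrac12W_2(Q^2)-W_2(t)+W_3(s,t,u)\Big]-\frac{s^2\left[W_2(t)-W_2(Q^2)\right]}{2(s+u)}\nonumber\\
&\qquad\quad+\frac{ut}{2s}\left[W_2(Q^2)-2W_2(t)\right]+\frac18\Big(s-\frac{4ut}{s}\Big)W_3(t,s,u)\Big\}.
\end{align}
The box function is $W_3(s,t,u)=I(Q^2)-I(s)-I(u)$, with
\begin{equation}
I(v)=\int_0^1dx\,\frac{\ln(1-x\bar xv/m^2)}{x\bar x+m^2t/(us)} .
\end{equation}
In the collinear limit, $W_3\simeq-L^2$ if its middle argument is $\hat t$, and $W_3\simeq-D^2$ otherwise.

Three amplitudes survive. Their weights in the top-quark cross section are $1$, $z^4$, and $\bar z^4$, times $C_A/(z\bar z)$. Their ratios to the top-quark amplitudes are, respectively,
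\begin{equation}
L^2-D^2+\frac z2D^2,\qquad L^2+\frac12D^2,\qquad L^2-D^2-\frac{z}{2\bar z}D^2 .
\end{equation}
The weighted sum is
\begin{equation}
R_{hg}=\hat P_{gg}\,(L^2-D^2)+\frac{C_A}{2}\,\frac{1+3z^3-\bar z^3}{\bar z}\,D^2 .
\label{Rhg}
\end{equation}

\medskip\noindent{\em Gluon-gluon, $gg\to h\,b(k)\,\bar b(\ell)$.} We take $k$ collinear to $p_1$ and $\ell$ soft, in the gauge $p_2\cdot A=0$. The reversed assignment corresponds to the other orientation of the quark loop. Gluon 1 has color $a$ and transverse polarization $\epsilon_j$, and gluon 2 has color $c$ and polarization $\epsilon_i$. Define $q=k-p_1$, $k_i=k\cdot\epsilon_i$, and $e_i=\epsilon_i+2k_ip_2/(z\hat s)$.

Between $\bar u(k)$ and $v(\ell)$, and apart from common factors, the singular terms of the top-quark amplitude are
\begin{equation}
{\cal T}_1=\frac{T^cT^a\,\slashed e_i\slashed p_1\slashed\epsilon_j}{\hat t\,(-2p_1\cdot\ell)},\qquad
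{\cal T}_2=\frac{T^aT^c\,\slashed\epsilon_j\slashed q\slashed e_i}{\hat t\,(-2zp_1\cdot\ell)},\qquad
{\cal T}_3=\frac{[T^a,T^c]\,\slashed V}{\hat t\,(2k\cdot\ell)} .
\end{equation}
They apply for $2p_1\cdot\ell\ll|\hat t|$, $2p_1\cdot\ell\gg|\hat t|$, and $2k\cdot\ell\ll|\hat t|$, respectively. The three-gluon vertex gives
\begin{equation}
V=2\left[k_je_i-\frac{k_i\epsilon_j}{z}-\delta_{ij}\Big(p_1+\frac{\hat t\,p_2}{\bar z\hat s}\Big)\right].
\end{equation}
The Yukawa amplitude has two singular terms, with the soft antiquark emitted by gluon 1 or gluon 2:
\begin{equation}
{\cal Y}_1=\frac{T^cT^a\,(2k_i+z\slashed p_2\slashed\epsilon_i)\,\slashed p_1\slashed\epsilon_j}{\bar z\hat s\,(2p_1\cdot\ell)},\qquad
{\cal Y}_2=\frac{T^aT^c\,\slashed\epsilon_j\slashed q\slashed p_2\slashed\epsilon_i}{\hat t\,(-2p_2\cdot\ell)} .
\end{equation}

The double logarithms come from the mass term in $\sum v\bar v$ and from two different eikonal poles. An integral over $1/[(2p\cdot\ell)(2p'\cdot\ell)]$ is proportional to $1/(2p\cdot p')$ times the area of its logarithmic region. Table~\ref{tab} lists the four products that contribute. The Dirac traces follow from $\sum_j\slashed\epsilon_j\slashed k\slashed\epsilon_j=2\slashed k_\parallel$, $\sum_ik_i\slashed\epsilon_i=-\slashed k_\perp$, and $\sum_i\slashed\epsilon_i\slashed\epsilon_i=-2$.

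\begin{table}[ht]
\caption{\it Contributions to $gg\to hb\bar b$. Traces are in units of $8\hat s\hat t$, and denominators in units of $1/(\hat s\hat t^2)$. The contribution to $R_g$ is $2z$ times the product of the four entries.}
\label{tab}
\begin{tabular}{c|cccc}
&color&trace&denominators&area\\ \hline
${\cal T}_1{\cal Y}_2^*$&$C_F-C_A/2$&$\bar z^2/z$&$1$&$D^2/2$\\
${\cal T}_2{\cal Y}_2^*$&$C_F$&$z^2+\bar z^2$&$1/z$&$2BD$\\
${\cal T}_3{\cal Y}_2^*$&$C_A/2$&$(z^3-\bar z^3)/z$&$-1/\bar z$&$D^2/2$\\
${\cal T}_3{\cal Y}_1^*$&$-C_A/2$&$-z^2$&$-1/\bar z$&$D^2/2$
\end{tabular}
\end{table}

The second row is the bottom-density term of Eq.~(\ref{init}), which fixes the common normalization. Its area has two equal parts, according to whether $k$ or $\ell$ balances $Q_T$. The first row is the exchange term in $P_\Lambda$. The sum of all four is
\begin{equation}
R_{hb\bar b}=\left[\Big(C_F-\frac{C_A}{2}\Big)\bar z^2-\frac{C_A}{2}\,\frac{2z^3-\bar z^3}{\bar z}\right]D^2+4C_F(z^2+\bar z^2)\,BD .
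\label{Rbb}
\end{equation}
Adding Eqs.~(\ref{Rhg}) and (\ref{Rbb}) gives Eq.~(\ref{Rg}) for all $z$. The last two rows of the table have canceled the exchanges between the soft quark and the outgoing gluon, as Sec.~III.C requires. The cancellation also confirms the sign and size of the second term in Eq.~(\ref{init}).

\medskip\noindent{\em Soft emission.} The pole at $z=1$ produces the rapidity logarithm $B$, so its coefficient is needed to single-logarithmic accuracy. For $gg\to hg$, the non-factorizing soft terms cancel in the interference~\cite{BMZ}, and the coefficient is $L^2$.

For a soft pair with total momentum $K=q_1+q_2$, the top-quark amplitude involves the current ${\cal J}=p_1/(p_1\cdot K)-p_2/(p_2\cdot K)$. With $\xi_i=p_i\cdot q_i/p_i\cdot K$, the interference is proportional to
\begin{equation}
\frac{{\rm Tr}\left[(\slashed q_1+m)\slashed p_1\slashed p_2(\slashed q_2-m)\slashed{\cal J}\right]}{K^2\,(2p_1\cdot q_1)(2p_2\cdot q_2)}=-\frac{4m}{K^2(K^2+K_T^2)}\left(\frac1{\xi_1}+\frac1{\xi_2}\right).
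\end{equation}
Each $\xi_i$ is uniformly distributed between $(1\mp v)/2$, where $v^2=1-4m^2/K^2$. Relative to the eikonal factor $1/Q_T^2$, the phase-space integral is
\begin{equation}
\int_{4m^2}^\infty\frac{dK^2}{K^2}\,\frac{Q_T^2}{K^2+Q_T^2}\,\ln\frac{1+v}{1-v}=2\,{\rm arcsinh}^2\frac{Q_T}{2m}\;\longrightarrow\;\frac{D^2}{2}.
\end{equation}
There is no single logarithm. The normalization follows from the limit $z\to1$ of Eq.~(\ref{Rbb}), and the total coefficient is $L^2-D^2/2$, in agreement with Eq.~(\ref{Rs}).

\medskip\noindent{\em Form factor.} For $B\ge L$, we replace $m^2(Q)$ in Eq.~(\ref{Fdef}) by $m(Q)\,m(m)$ and set $\zeta=(C_A-C_F)a_sL^2/2$. Equation~(\ref{main}) becomes
\begin{align}
\frac{F}{L^2}&=1+\frac\zeta6+\frac{\zeta^2}{45}+\frac{\zeta^3}{420}+\dots\nonumber\\
&\quad+\frac{a_sL}{2}\left[C_F+\zeta\Big(\frac{3C_F}{10}+\frac{\beta_0}{15}\Big)+\zeta^2\Big(\frac{C_F}{21}+\frac{2\beta_0}{105}\Big)+\dots\right].
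\end{align}
These are the NLL coefficients of Ref.~\cite{AP}.

\section{Predictions}

\subsection{$Q_T$ distribution}

For $0\le B\le L$, let $f(x)=(x-B)_+^2/2$. At fixed coupling, Eq.~(\ref{E}) is
\begin{equation}
-E=a_s(C_A-C_F)\,u_1u_2-a_sC_A\left[f(u_1+u_2)-f(u_1)-f(u_2)\right].
\end{equation}
The running mass gives a factor $1+3C_Fa_s(u_1+u_2)$, and the running coupling a weight $1+\beta_0a_st/2$ in Eq.~(\ref{E}). All integrals are then polynomial.

We write $\kappa=\kappa_1+\kappa_2$, $\lambda=\lambda_1+\lambda_2$, $C=C_A-C_F$, and $\omega=(D-B)_+$. The first correction is
\begin{equation}
F^{(1)}=\frac{CL^4}{12}-C_A\Big(\frac{BD^3}{3}+\frac{D^4}{12}\Big)+2C_FL^3+\frac{\kappa D^3}{3}+\lambda\Big(2BD^2+\frac{2D^3}{3}\Big).
\label{F1}
\end{equation}
The second is
\begin{align}
F^{(2)}&=\frac{C^2L^6}{180}-2C_AC\Big(\frac{B^3D^3}{36}+\frac{B^2D^4}{16}+\frac{BD^5}{30}+\frac{D^6}{180}\Big)+C_A^2\Big(\frac{BD^5}{20}+\frac{D^6+\omega^6}{360}\Big)\nonumber\\
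&+\beta_0\left[\frac{CL^5}{60}-C_A\Big(\frac{B^2D^3}{6}+\frac{BD^4}{12}+\frac{D^5}{60}\Big)\right]\nonumber\\
&+6C_F\left[\frac{CL^5}{30}-C_A\Big(\frac{B^2D^3}{6}+\frac{BD^4}{6}+\frac{D^5}{30}\Big)\right]\nonumber\\
&+2\kappa\left[C\Big(\frac{BD^4}{24}+\frac{D^5}{60}\Big)-C_A\Big(\frac{D^5}{40}-\frac{\omega^5}{120}\Big)\right]\nonumber\\
&+2\lambda\left[C\Big(\frac{B^3D^2}{2}+\frac{B^2D^3}{4}+\frac{BD^4}{8}+\frac{D^5}{40}\Big)-C_A\Big(\frac{BD^4}{6}+\frac{D^5}{60}+\frac{\omega^5}{120}\Big)\right].
\label{F2}
\end{align}
With Eq.~(\ref{spec}), these expressions predict the two highest powers of the logarithms in the order $\alpha_s^4$ spectrum. For $D>0$, we have not compared Eq.~(\ref{F2}) with an independent calculation.

The terms in $\omega$ appear only for $Q_T>\sqrt{m\,m_h}$, about 23~GeV. Above this value both lines can be mixed at scales below $Q_T$. The logarithmic coefficients thus change form at a scale that plays no role in the spectrum at order $\alpha_s^3$.

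Equation~(\ref{E}) also shows that $e^{-E}$ increases with $B$. At leading-logarithmic accuracy, $F$ therefore decreases monotonically as $1/b$ grows from $m$ to $Q$. Its values lie between the two limits
\begin{equation}
{}_2F_2\Big(1,1;\tfrac32,2;-\tfrac14C_Fa_sL^2\Big)\le\frac{F}{L^2}\le{}_2F_2\Big(1,1;\tfrac32,2;\tfrac14(C_A-C_F)a_sL^2\Big).
\label{range}
\end{equation}
Use of the form factor as an overall normalization selects the upper limit for every $Q_T$. Since $C_A>C_F$, the two limits are on opposite sides of the lowest-order value.

\subsection{Cross section integrated over $Q_T$}

The $Y$ term involves one hard emission and contributes to the integrated rate only in the third tower. The rate is therefore given by $B=0$. Using $\int du_1du_2\,u_1^pu_2^r=p!\,r!\,L^{p+r+2}/(p+r+2)!$, we obtain
\begin{align}
\frac{d\sigma_{tb}/dy}{d\sigma_{tt}/dy}&=-\frac{6\,m^2(Q)L^2}{Q^2}\sum_{n=0}^\infty\frac{n!\,(-C_Fa_sL^2)^n}{(2n+2)!}\nonumber\\
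&\qquad\times\left\{1+\frac{a_sL}{2n+3}\left[(n+1)\Big(6C_F+\frac{n\beta_0}{2}+\kappa\Big)+(n+2)\lambda\right]\right\}.
\label{total}
\end{align}
The leading series is the lower limit in Eq.~(\ref{range}). It is the same function as in $h\to\gamma\gamma$ and contains no $C_A$. The result differs from the threshold approximation of Ref.~\cite{AP} because it includes real radiation that resolves the loop, and in particular real bottom quarks.

For the physical masses, $L\simeq6.8$. The third tower need not be small at this value, and it includes the detailed shape of the transition at $Q_T\sim m$. A numerical prediction requires matching to the fixed-order results, with the $y_by_t$ part of $hb\bar b$ production included. We do not attempt it here. Our formulas do not apply if final-state bottom quarks are vetoed, because the cancellation in Sec.~III.C is then incomplete.

\section{CONCLUSIONS}

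Radiation with transverse momentum above the bottom mass resolves the bottom-quark loop, and the usual resummation of the Higgs boson $Q_T$ distribution does not describe the top-bottom interference in this region. We have extended the $b$-space formalism to the interference term. Within the standard factorization assumptions stated in Sec.~II, Eqs.~(\ref{main})--(\ref{Delta}) sum the two highest towers of logarithms of both $m_h/m$ and $m_h/Q_T$, for any number of real emissions.

Above the scale $1/b$, the double logarithms of the mass carry the color factor $C_A-C_F$ known from the form factor. Below it, the identity~(\ref{identity}) changes this factor to $-C_F$. The second tower follows from the running of the mass and coupling, the quark-gluon kernel $P_\Lambda$, and the bottom-quark density. The result agrees with full QCD at order $\alpha_s^3$ and with the resummed form factor at small $Q_T$.

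The new coefficients in Eqs.~(\ref{F2}) and (\ref{total}) can be tested against fixed-order calculations at small quark mass. The same expressions apply to the charm quark, for which the logarithms are larger. An extension to the third tower requires the one-loop matching coefficients at the scales $\mu_i$, $\mu_s$, and $1/b$, for which the amplitudes of Ref.~\cite{vK} are a starting point.

\end{document}
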